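\documentclass{amsart}
\usepackage{amsmath, amssymb}
\title{Short proofs of the extremal Betti number bounds for Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\tilde{\beta}}
\newcommand{\HH}{\tilde{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{abstract}
We give short, elementary proofs of Goff's upper bounds on the Betti numbers of Vietoris-Rips complexes of $n$ points in $\R^d$. The bound $o(n^p)$ on the $p$-th Betti number is obtained without the regularity lemma and is improved by a power of $n$.
\end{abstract}


\maketitle

\section{Introduction}
This paper is about how much homology a Vietoris-Rips complex can have. The \textit{Rips complex} $R(S)$ of a finite set $S \subset \R^d$ has a face for each subset of $S$ whose points are pairwise within distance $1$. These complexes go back to Vietoris \cite{Vietoris} and are now a standard model for the shape of a point cloud; their topology in the plane is investigated in \cite{Planar}.

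Homology is reduced and has coefficients in an arbitrary fixed field, and $\B_p$ stands for the dimension of $\HH_p$. The quantity of interest is
$$M_{p,d}(n) := \max\{\B_p(R(S)) : S \subset \R^d,\ |S| \leq n\}.$$
Implied constants depend only on $p$ and $d$. Goff \cite{Goff} proved that $M_{1,d}(n) = O(n)$ and that, for every $p \geq 2$,
\begin{equation}
\label{Main}
M_{p,d}(n) = o(n^p) \qquad \mbox{and} \qquad M_{p,2}(n) = O(n^{p-1}).
\end{equation}
For \v{C}ech complexes the corresponding maximum was determined up to a constant factor by Edelsbrunner and Pach \cite{EP}. Edelsbrunner, Kahle and Kanazawa \cite{EKK} give a linear bound, for both kinds of complexes, on the number of classes that survive a fixed increase of scale.

The difficulty in (\ref{Main}) lies in the case $p=2$. Goff handles it by bringing a basis for the first homology of each vertex link into three successive normal forms. He then applies the Ruzsa-Szemer\'edi theorem on induced matchings \cite{RS} in general dimension, and an analysis of slopes and crossing segments in the plane. We prove (\ref{Main}) with none of these tools, and we strengthen its first part to
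$$M_{p,d}(n) = O\big(n^{p - \lfloor p/2 \rfloor/d} (\log n)^{\lfloor p/2 \rfloor}\big).$$
We know of no earlier power saving for $d \geq 3$. The reason for the bound is that some two adjacent points have nearly the same neighbors, so that the link of one of them is nearly a cone. In the plane we instead count generators of a quotient of the group of $2$-chains, using Delaunay graphs and perpendicular bisectors.

Several ingredients are borrowed. From \cite{Goff} we take the deletion of vertices one at a time, the grid of small cubes, the use of a fullest cube, and the idea of charging a triangle to a vertex at which it is extreme. Points with nearly equal neighborhoods are found by Dudley's sampling argument \cite{Dudley}. Such pairs are familiar from range searching \cite{CW} and from work on twin-width \cite{BLS}. Removing a vertex whose link is exactly a cone is the strong collapse of Barmak and Minian \cite{BM}.

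Section \ref{prelim} fixes notation. Section \ref{Hom1} treats first homology and finds a link that is nearly a cone. Section \ref{Hom2} proves (\ref{Main}) for $p=2$, and Section \ref{Hom3} proves it for all $p$. For completeness, each of the last two sections closes with a brief verification of Goff's lower bounds; these play no part in the proof of (\ref{Main}). His separate theorem on quasi-Rips complexes is not treated here.

\section{Definitions and preliminaries}
\label{prelim}
For a vertex $v$ of a simplicial complex $\Gamma$, let $\Gamma - v$ consist of the faces that avoid $v$. The \textit{link} $\lk(v)$ consists of the faces $F$ of $\Gamma - v$ with $F \cup \{v\} \in \Gamma$. A \textit{cone} is a complex with a vertex, its \textit{apex}, that belongs to every maximal face. Cones have no reduced homology. We write $C_p(\Gamma)$ for the space of $p$-chains and $[v_0, \ldots, v_p]$ for an oriented face. A face with three vertices is a \textit{triangle}.

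Two distinct points of $S$ are \textit{adjacent} if they are within distance $1$, and $N(v)$ is the set of points of $S$ adjacent to $v$. In $R(S)$ we have $\lk(v) = R(N(v))$.

Tile $\R^d$ by a grid of half-open cubes of diameter $1/7$. The nonempty intersections of $S$ with these cubes are the \textit{cells} of $S$. Each cell is a face of $R(S)$. Let $\kappa = \kappa(d)$ be the number of cubes within distance $1$ of a given cube, that cube included. The points of a cell and all of their neighbors then lie in at most $\kappa$ cells.

We use the classical count of regions in an arrangement of spheres, in the following form \cite[Section 6.2]{Matousek}.

\begin{lemma}
\label{Patterns}
There is a constant $C_0 = C_0(d) \geq 1$ such that, for any closed balls $D_1, \ldots, D_r$ in $\R^d$ with $r \geq 1$, the set $\{i : x \in D_i\}$ takes at most $C_0 r^d$ values as $x$ ranges over $\R^d$.
\end{lemma}

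For (\ref{Main}) alone, any polynomial bound would do. The bound $O(r^{d+1})$ already follows from the map $x \mapsto (x, \|x\|^2)$, which turns the balls into half-spaces.

\section{Results on first homology and on links}
\label{Hom1}
We first record the cost of deleting vertices. The next lemma and the bound on $M_{1,d}(n)$ are proved just as in \cite{Goff}.

\begin{lemma}
\label{Link}
If $v$ is a vertex of a simplicial complex $\Gamma$ and $p \geq 1$, then $\B_p(\Gamma) \leq \B_p(\Gamma - v) + \B_{p-1}(\lk(v))$.
\end{lemma}
\begin{proof}
The complex $\Gamma$ is the union of $\Gamma - v$ and the cone over $\lk(v)$ with apex $v$, and these meet in $\lk(v)$. Apply the Mayer-Vietoris sequence.
\end{proof}

\begin{corollary}
\label{Delete}
Let $U \subseteq S \subset \R^d$ with $|S| \leq n$. Then
\begin{align*}
\B_1(R(S)) &\leq \B_1(R(U)) + \kappa\,|S - U|, \\
\B_p(R(S)) &\leq \B_p(R(U)) + M_{p-1,d}(n)\,|S - U| \qquad (p \geq 2).
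\end{align*}
In particular, $M_{1,d}(n) \leq \kappa n$, and $M_{p,d}(n) \leq n M_{p-1,d}(n)$ for $p \geq 2$.
\end{corollary}
\begin{proof}
Delete the points of $S - U$ in turn, using Lemma \ref{Link}. Each link that occurs is a Rips complex on at most $n$ points. Its vertices lie in at most $\kappa$ cells, so it has at most $\kappa$ components. For the last statement take $U = \emptyset$.
\end{proof}

The following lemma is all that we need in general dimension. Put
$$k = k(n) := 4\kappa C_0\, n^{1-1/d} \log n \qquad (n \geq 2),$$
where the logarithm is natural.

\begin{lemma}
\label{NearCone}
Let $S \subset \R^d$ with $1 \leq |S| \leq n$. There are a point $a \in S$ and a set $U \subseteq N(a)$ such that $|N(a) - U| \leq k$ and $R(U)$ is a cone or is empty.
\end{lemma}
\begin{proof}
Let $A$ be a largest cell and $m := |A|$. Let $T$ be the set of points of $S$ within distance $1$ of some point of $A$, so that $|T| \leq \kappa m$. If $m \leq C_0$, take any $a \in A$ and $U = \emptyset$. Otherwise let $r \geq 1$ be the largest integer with $C_0 r^d < m$. Then $2r \geq r+1 \geq m^{1/d}/C_0$.

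Say that $t \in T$ \textit{separates} two points of $A$ if exactly one of them is within distance $1$ of $t$. Draw $r$ points of $T$ uniformly and independently. Whatever the outcome, Lemma \ref{Patterns} and the pigeonhole principle give two points of $A$ that no drawn point separates. Hence some fixed pair $a \neq a'$ in $A$ is left unseparated with probability at least $m^{-2}$. If $s$ points of $T$ separate this pair, then
$$m^{-2} \leq (1 - s/|T|)^r \leq e^{-sr/|T|}, \qquad \mbox{so} \qquad s \leq \frac{2\kappa m \log m}{r} \leq k.$$
Let $U$ consist of the points of $N(a)$ within distance $1$ of $a'$. Since $a' \in U$, the complex $R(U)$ is a cone with apex $a'$. Every point of $N(a) - U$ separates $a$ and $a'$, so there are at most $s$ such points.
\end{proof}

\section{Results on second homology}
\label{Hom2}
The bound in general dimension is now immediate.

\begin{theorem}
\label{M2d}
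For every $d$, $M_{2,d}(n) = O(n^{2-1/d} \log n)$.
\end{theorem}
\begin{proof}
Let $1 \leq |S| \leq n$, and take $a$ and $U$ from Lemma \ref{NearCone}. Since $\B_1(R(U)) = 0$, Corollary \ref{Delete} gives $\B_1(R(N(a))) \leq \kappa k$. By Lemma \ref{Link},
$$\B_2(R(S)) \leq \B_2(R(S - a)) + \kappa k.$$
Repeating this until no points remain yields $\B_2(R(S)) \leq \kappa k n$.
\end{proof}

We turn to the plane.

\begin{theorem}
\label{M22}
With $\kappa = \kappa(2)$, we have $M_{2,2}(n) \leq (3\kappa + \kappa^2) n$.
\end{theorem}

The proof rests on one lemma for triangles that meet two cells and another for triangles that meet three. The first is a well-known property of the Delaunay graph; the argument is the one behind greedy routing \cite{BoseMorin}.

\begin{lemma}
\label{Delaunay}
Every finite set $A \subset \R^2$ carries a graph $G_A$ with at most $3|A|$ edges such that, for each closed disk $D$, any two points of $A \cap D$ are joined by a path of $G_A$ with all vertices in $D$.
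\end{lemma}
\begin{proof}
Join two points of $A$ when their Voronoi regions share a side. This graph is planar, so it has at most $3|A|$ edges. By slightly enlarging and moving $D$, without changing $A \cap D$, we may assume that its center $x$ has a unique nearest point $a_0$ in $A$. For any other $a \in A \cap D$, the point $x$ is outside the region of $a$, and so lies strictly beyond the line through one of its sides. The neighbor of $a$ across that side is closer to $x$ than $a$ is. Such steps stay in $D$ and lead to $a_0$.
\end{proof}

\begin{lemma}
\label{Triangles}
Let $A,B,C$ be distinct cells of $S \subset \R^2$, and let $\mathcal{T}$ be a set of triangles $abc$ of $R(S)$ with $a \in A$, $b \in B$, $c \in C$. Assume the following.
\begin{itemize}
\item[$(*)$] If $abc$ and $ab'c'$ are distinct members of $\mathcal{T}$, then $\|b-c'\| > 1$ and $\|b'-c\| > 1$; and likewise for members that share their vertex in $B$ or in $C$.
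\end{itemize}
Then $|\mathcal{T}| \leq |A|+|B|+|C|$.
\end{lemma}
\begin{proof}
If all distances between $A$ and $B$ are at most $1$, then by $(*)$ no two members share a vertex in $C$, and $|\mathcal{T}| \leq |C|$. The same applies to the other two pairs of cells. So we may assume that $\mathcal{T} \neq \emptyset$ and that between any two of the cells there is a distance greater than $1$, as well as one that is at most $1$. Points in different sets among $\conv A$, $\conv B$, $\conv C$ are then at distance between $5/7$ and $9/7$. As $5/7 + 5/7 > 9/7$, no line meets all three convex hulls. The perpendicular bisector of two points of $C$ meets $\conv C$, and therefore
\begin{equation}
\label{Bisector}
\mbox{no bisector of two points of $C$ meets both $\conv A$ and $\conv B$.}
\end{equation}

Let each $v \in A \cup B$ that lies in a member of $\mathcal{T}$ mark one member containing it, chosen so that the vertex in $C$ is as far from $v$ as possible. It suffices to show that every member is marked. Suppose that $abc$ is not, and let $ab'c'$ and $a''bc''$ be the members marked by $a$ and by $b$. By $(*)$, the four distances
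$$\|b-c'\|, \quad \|b'-c\|, \quad \|a-c''\|, \quad \|a''-c\|$$
exceed $1$. In particular $c, c', c''$ are distinct.

The point $b$ is closer to $c$ than to $c'$, and $b'$ is closer to $c'$ than to $c$. So the bisector of $c$ and $c'$ meets $\conv B$, and by (\ref{Bisector}) it misses $\conv A$. The marking rule gives $\|a-c'\| \geq \|a-c\|$, so all of $A$ lies on the side of $c$. Consequently
$$\|a''-c'\| > \|a''-c\| > 1 \geq \|a''-c''\|, \qquad \mbox{whereas} \qquad \|a-c'\| \leq 1 < \|a-c''\|.$$
Thus the bisector of $c'$ and $c''$ passes between $a$ and $a''$, and it meets $\conv A$. Exchanging the roles of $A$ and $B$ shows that it also meets $\conv B$. This contradicts (\ref{Bisector}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{M22}]
Let $\Gamma := R(S)$, where $S \subset \R^2$ and $|S| \leq n$, and order the cells linearly. We build a subcomplex $\Gamma'$, starting from the disjoint simplices on the cells. For each point $a$ and each cell $B$ later than the cell of $a$, attach the simplex on $\{a\} \cup (N(a) \cap B)$. It meets the part already built in the disjoint union of $a$ and the simplex on $N(a) \cap B$, which has no first homology. So $\HH_2(\Gamma') = 0$ by the Mayer-Vietoris sequence. Define
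$$Q := C_2(\Gamma) \big/ \big(C_2(\Gamma') + \partial C_3(\Gamma)\big).$$
A $2$-cycle that vanishes in $Q$ is homologous to a cycle of $\Gamma'$, and hence is a boundary. Therefore $\B_2(\Gamma) \leq \dim Q$. Let $Q_1 \subseteq Q$ be spanned by the triangles that meet at most two cells. We bound $\dim Q_1$ and $\dim Q/Q_1$.

\smallskip
\noindent \textbf{Two cells.}
Triangles of $\Gamma'$ vanish in $Q$. So $Q_1$ is spanned by triangles $[a,a',b]$ with $a,a'$ in a cell $A$ and $b$ in a later cell $B$. For distinct $a,a',a'' \in A \cap N(b)$, the boundary of $[a,a',a'',b]$ gives
$$[a,a'',b] = [a,a',b] + [a',a'',b] \quad \mbox{in } Q.$$
By Lemma \ref{Delaunay}, applied to the unit disk about $b$, we thus need only those triangles for which $aa'$ is an edge of $G_A$. If distinct $b,b' \in B$ are both adjacent to $a$ and $a'$, then the boundary of $[a,a',b,b']$ gives
$$[a,a',b] = [a,a',b'] \quad \mbox{in } Q.$$
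Hence one triangle for each edge of $G_A$ is enough for the pair $A,B$. Each $A$ occurs with at most $\kappa$ cells $B$, so $\dim Q_1 \leq 3\kappa n$.

\smallskip
\noindent \textbf{Three cells.}
Choose a basis of $Q/Q_1$ consisting of triangles that meet three cells, and let $\mathcal{T}$ be the set of basis triangles on given cells $A,B,C$. Two triangles on these cells that share an edge are equal in $Q/Q_1$. Indeed, if they are $abc$ and $a'bc$, then $aa'bc$ is a face, and
$$\partial [a,a',b,c] = [a',b,c] - [a,b,c] + [a,a',c] - [a,a',b],$$
where the last two terms meet only two cells.

It follows that $\mathcal{T}$ satisfies $(*)$. For if $abc$ and $ab'c'$ are in $\mathcal{T}$ and $\|b-c'\| \leq 1$, then the triangle $abc'$ contains an edge of each. The two basis elements are then equal in $Q/Q_1$, so they are the same triangle. The other cases of $(*)$ are symmetric. By Lemma \ref{Triangles}, $|\mathcal{T}| \leq |A|+|B|+|C|$. Each cell belongs to at most $\kappa^2$ triples of cells that carry a triangle, so $\dim Q/Q_1 \leq \kappa^2 n$.
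\end{proof}

The next lower bound is Goff's. We realize his complex with more symmetric coordinates.

\begin{theorem}
\label{Lower2}
For every $m \geq 1$, $M_{2,5}(3m^2) \geq m^3 - 6m^2$. Hence $M_{2,5}(n) = \Omega(n^{3/2})$.
\end{theorem}
\begin{proof}
Let $P_1,P_2,P_3 \in \R^2$ be the corners of an equilateral triangle of side $1$. For $s = 1,2,3$, let $X_s$ be the set of $x \in \{0, \ldots, m\}^3$ whose only zero coordinate is $x_s$. For $x \in X_s$, define $c(x) \in \R^2$ by the two equations $2\langle c(x), P_t - P_s \rangle = x_t^2 + 1/4$, $t \neq s$. Place $x$ at the point $q(x) := (P_s + \epsilon^2 c(x), \epsilon x) \in \R^5$. If $x \in X_s$, $y \in X_t$ and $\{r,s,t\} = \{1,2,3\}$, then, for fixed $m$,
$$\|q(x) - q(y)\|^2 = 1 + \epsilon^2 \big((x_r - y_r)^2 - 1/2\big) + O(\epsilon^4).$$
So for small $\epsilon$, each $X_s$ is a face, and $x,y$ as above are adjacent exactly when $x_r = y_r$.

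There are $m^3$ triangles that meet all three sets $X_s$. Each is determined by any two of its vertices, and so is a maximal face. Remove them to get a complex $Y$. In any induced subcomplex of $Y$, a vertex link has at most three components, so $\B_1(Y) \leq 2 \cdot 3m^2$ by Lemma \ref{Link}. Restoring a triangle either lowers $\B_1$ or raises $\B_2$ by one, and the bound follows.
\end{proof}

\section{Results on higher homology}
\label{Hom3}
The next theorem contains (\ref{Main}).

\begin{theorem}
\label{Higher}
For all $p \geq 2$ and $d \geq 1$,
$$M_{p,d}(n) = O\big(n^{p - \lfloor p/2 \rfloor/d} (\log n)^{\lfloor p/2 \rfloor}\big) \qquad \mbox{and} \qquad M_{p,2}(n) = O(n^{p-1}).$$
\end{theorem}
\begin{proof}
Let $p \geq 3$, and argue as for Theorem \ref{M2d}. With $a$ and $U$ from Lemma \ref{NearCone}, Corollary \ref{Delete} gives $\B_{p-1}(R(N(a))) \leq k M_{p-2,d}(n)$. Deleting such points one after another, we obtain
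$$M_{p,d}(n) \leq nk\, M_{p-2,d}(n).$$
Since $nk = O(n^{2-1/d} \log n)$, the first bound follows by induction from $M_{1,d}(n) \leq \kappa n$ and Theorem \ref{M2d}. The second follows from Theorem \ref{M22} and the inequality $M_{p,2}(n) \leq n M_{p-1,2}(n)$ of Corollary \ref{Delete}.
\end{proof}

We finish with the remaining constructions of \cite{Goff}.

\begin{theorem}
The bound $M_{p,d}(n) = \Omega(n^{(p+1)/2})$ holds for odd $p \geq 1$ when $d \geq 2$, and for even $p \geq 2$ when $d \geq 5$.
\end{theorem}
\begin{proof}
If every point of $S$ is adjacent to every point of $S'$, then $R(S \cup S')$ is the join of $R(S)$ and $R(S')$. The K\"unneth formula then gives
$$\B_{i+j+1}(R(S \cup S')) \geq \B_i(R(S))\, \B_j(R(S')).$$
For an orthonormal pair $e, f \in \R^2$ and small $\epsilon$, call $\{\pm e/2 + i \epsilon f : 1 \leq i \leq m\}$ a \textit{ladder}. Its Rips complex consists of two simplices joined by $m$ disjoint edges, so it has $\B_1 = m-1$. Take $\ell$ ladders with pairwise nonparallel vectors $e$. For small $\epsilon$, points of different ladders are adjacent, so the union has $\B_{2\ell-1} \geq (m-1)^\ell$. Choosing $m$ proportional to $n$ settles odd $p$.

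For $p = 2\ell+2$, use at most $n/2$ points for the configuration of Theorem \ref{Lower2}. Put $\ell$ ladders, with at most $n/2$ points in all, in a plane orthogonal to $P_1P_2P_3$ whose origin is the center of that triangle. Distances between the two parts tend to $\sqrt{1/3+1/4} < 1$ as $\epsilon \rightarrow 0$. Hence $\B_p = \Omega(n^{3/2+\ell})$.
\end{proof}

\end{document}
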